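\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,total={6in,9in}]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S^2}
\newcommand{\E}{\mathbb E}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\cO}{\mathcal O}
\newcommand{\cX}{\mathcal X}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\bb}{\mathbf b}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\tr}{tr}

\title[Determining a white noise source and potential]{Determining a white noise source and a white noise potential from one passive far-field pattern}
\author{Claude}
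\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the time-harmonic Schr\"odinger equation in $\R^3$ whose source and potential are independent white noises with unknown expectations and unknown variance functions. We prove that one realization of the passive far-field pattern determines both variance functions almost surely. No incident wave is used, the potential need not be small, and the source may lie deep inside the random medium. For this potential the mean free path does not grow with the wave number, so the Born approximation fails at high frequency. We show instead that two correlations of a single far-field pattern converge almost surely, one to the outgoing radiance of a radiative transfer equation and the other to an explicit coherent quantity. We then prove that these two limits determine the source and the scattering coefficient.

\medskip
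\noindent{\bf Keywords:} random Schr\"odinger equation, passive measurement, single realization, Anderson Hamiltonian, multiple scattering, radiative transfer

\noindent{\bf 2020 Mathematics Subject Classification:} 35R30, 35J10, 60H25, 35Q49
\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the random Schr\"odinger system
\begin{equation}\label{eq:1}
\begin{cases}
\big(-\Delta-k^2+V(x)+g(x)\xi(x,\omega)\big)u=f(x)+\sigma(x)\dot B_x(\omega),& x\in\R^3,\\[2pt]
\lim_{r\to\infty}r(\partial_ru-iku)=0,& r=|x|.
\end{cases}
\end{equation}
Here $\xi$ and $\dot B$ are independent real Gaussian white noises on $\R^3$. The functions $V$ and $f$ are the expectations of the potential and of the source, and $g^2$ and $\sigma^2$ are their variance functions. Throughout, $V,f\in L^\infty$ and $g,\sigma\in C^\infty$ are real and compactly supported in an open ball $D$. We choose the unit of length so that $\overline D\subset(-\frac14,\frac14)^3$. All four functions are unknown, and there is no incident wave.

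A white noise potential in three dimensions requires renormalization, and \eqref{eq:1} is understood in the renormalized sense. We shall see that the far-field pattern $u^\infty$, the coefficient of $e^{ikr}/r$ in $u$, is then well defined. This gives the direct problem
\[
\textbf{DP}:\quad (V,g,f,\sigma)\ \longrightarrow\ u^\infty(\theta,k,\omega).
\]
The far-field pattern is analytic in $\theta\in\Sp$ and meromorphic in $k\in\mathbb C$. Fix a nonempty open set $\mathcal U\subset\Sp\times\R_+$. The inverse problem, posed for one fixed sample $\omega$, is
\[
\textbf{IP}:\quad \mathcal M(\omega):=u^\infty(\cdot,\cdot,\omega)|_{\mathcal U}\ \longrightarrow\ (\sigma^2,g^2).
\]

Li, Liu and Ma \cite{LLM19} treated the case $g=0$. They recovered $\sigma^2$ from one passive realization and $V$ from active measurements, and they closed with the problem in which the potential is random too. Their sequel \cite{LLM21} solves it for Gaussian potentials much smoother than white noise and for separated supports, again using active measurements for the potential. Single-realization recovery of random potentials from active data goes back to Lassas, P\"aiv\"arinta and Saksman \cite{LPS} and to Caro, Helin and Lassas \cite{CHL}. More recently, Qiu, Xu and Zhao \cite{QXZ} studied white noise sources in a known medium, and M\"uller and Hohage \cite{MH} recovered a deterministic potential from covariance data on two surfaces. Deterministic sources and media have been recovered together from one passive measurement under structural assumptions; see \cite{LU,KL}.

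These works on random potentials rest on the fact that multiple scattering disappears as $k\to\infty$. For white noise it does not. The scattering rate per unit length at high frequency is
\[
a(x):=g^2(x)/4\pi,
\]
and waves scattered any number of times contribute at leading order. Our main result shows that in this regime active measurements are unnecessary.

\begin{thm}\label{thm:main}
Suppose that the open set $\{\sigma\ne0\}$ is nonempty and has finitely many connected components. Then, without knowledge of $V$ and $f$, the data set $\mathcal M(\omega)$ determines both $\sigma^2$ and $g^2$ almost surely.

More precisely, every quadruple $(V,g,f,\sigma)$ has an event of probability one with the following property. If two quadruples, at least one of which satisfies the assumption, produce the same data set at samples from their respective events, then they have the same $\sigma^2$ and the same $g^2$.
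\end{thm}

\begin{rem}
Nothing is assumed about the size of $g$ or the relative position of the supports. The expectations cannot in general be recovered from one realization. Indeed, for $h\in C_c^\infty(D)$, replacing $f$ by $f+\sigma h$ or $V$ by $V+gh$ amounts to a Cameron--Martin shift of a noise, and so gives an equivalent law for the data.
\end{rem}

The proof identifies the high-frequency correlations of $u^\infty$. Let $I$ solve the radiative transfer equation
\begin{equation}\label{eq:rte}
(\partial_t+\theta\cdot\nabla+a)I=a\rho,\qquad \rho=\frac1{4\pi}\int_{\Sp}I\,d\theta,\qquad I(0,x,\theta)=\sigma^2(x).
\end{equation}
Since $0\le I\le\|\sigma\|_\infty^2$, the Laplace transforms $I_p,\rho_p$ in $t$ are holomorphic for $\re p>0$. Put $F_p=\sigma^2+a\rho_p$ and define
\begin{align}
J_p(x,\theta)&=\int_\R e^{ps-\int_s^\infty a(x+t\theta)\,dt}F_p(x+s\theta)\,ds,&& x\in\theta^\perp,\label{eq:J}\\
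Q(y,\theta)&=\sigma^2(y)\exp\Big(-\frac12\int_\R a(y+t\theta)\,dt\Big),&& y\in\R^3.\label{eq:Q}
\end{align}
For large $s$ we have $J_p(x,\theta)=e^{ps}I_p(x+s\theta,\theta)$, so $J_p$ is the outgoing radiance.

\begin{thm}\label{thm:kin}
Let $h\in C(\Sp)$ and $w\in\R^3$, and let $O_k$ be the rotation $\exp(k^{-1}w\times\cdot)$. Almost surely, as $k\to\infty$ through the integers,
\begin{align}
16\pi^2\!\int_{\Sp}\! h(\theta)\,u^\infty(\theta,k+\zeta_1)\,&u^\infty(O_k\theta,-k+\zeta_2)\,d\theta\notag\\
&\longrightarrow\int_{\Sp}h(\theta)\int_{\theta^\perp}e^{i(w\times\theta)\cdot x}J_{-i(\zeta_1+\zeta_2)}(x,\theta)\,dx\,d\theta,\label{eq:cov}\\
16\pi^2\!\int_{\Sp}\! h(\theta)\,u^\infty(\theta,k+\zeta_1)\,&u^\infty(-O_k\theta,k+\zeta_2)\,d\theta\notag\\
&\longrightarrow\int_{\Sp}h(\theta)\int_{\R^3}e^{i(w\times\theta+(\zeta_2-\zeta_1)\theta)\cdot y}Q(y,\theta)\,dy\,d\theta,\label{eq:rel}
\end{align}
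locally uniformly for $\im\zeta_1,\im\zeta_2>0$.
\end{thm}

\begin{rem}
Since $u^\infty(\theta,-\bar z)=\overline{u^\infty(\theta,z)}$, the left side of \eqref{eq:cov} is a correlation of the kind used in \cite{LLM19}, averaged over directions instead of wave numbers. For $g=0$ its limit is a Fourier transform of $\sigma^2$. For $g\neq0$ it contains all orders of scattering. The correlation \eqref{eq:rel} of opposite directions retains only the unscattered waves. The imaginary parts of $\zeta_1,\zeta_2$ correspond to an exponential damping of the recorded time signal.
\end{rem}

\begin{thm}\label{thm:tr}
Suppose that $(\sigma_1,g_1)$ and $(\sigma_2,g_2)$ have the same $Q$ and the same $J_p$ for all $p>0$. If $\{\sigma_1\ne0\}$ is nonempty and has finitely many connected components, then $\sigma_1^2=\sigma_2^2$ and $g_1^2=g_2^2$.
\end{thm}

Several of our tools come from elsewhere. The operator is constructed by the exponential transform of Hairer and Labb\'e \cite{HL}, as in \cite{GUZ,MO}. Radiative transfer in random media is described in \cite{RPK}, and it was used for imaging in \cite{BR}. Kinetic limits for stationary, weakly coupled media were proved in \cite{EY,LS}. We follow the approach of Black, Drogin and Hern\'andez \cite{BDH} to the lattice Anderson model, which combines $L^4$ resolvent bounds, Gaussian concentration and self-consistent equations from random matrix theory. Correlations without complex conjugation appear for random sources in \cite{LLW}. The proof of Theorem \ref{thm:tr} uses convex layer stripping in the spirit of \cite{UV} and a cone-beam identity of Smith \cite{Sm}. A transport problem with unknown initial state and known scattering was studied in \cite{Ac}.

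The paper is organized as follows. Section \ref{sec:dp} treats the direct problem. Section \ref{sec:red} compares the renormalized operator with an operator having a smooth Gaussian potential, and Section \ref{sec:asy} gives the asymptotic estimates for the latter. The three theorems are proved in Section \ref{sec:rec}, and Section \ref{sec:con} concludes.

\section{Mathematical analysis of the direct problem}\label{sec:dp}

\subsection{Preliminaries}
We write $\|\cdot\|$ for the $L^2$ norm and the corresponding operator norm, $\|\cdot\|_r$ for the $L^r$ norm, and $\|\cdot\|_\HS$ for the Hilbert--Schmidt norm. The pairing $\langle u,v\rangle=\int uv$ is bilinear, and all resolvents below are symmetric with respect to it. Constants implicit in $\lesssim$ do not depend on $k$.

Let $s:\R^3\to[0,1]$ be smooth and radial, with $s(\nu)=1$ for $|\nu|\le1$ and $s(\nu)=0$ for $|\nu|\ge2$. Let $S_N$ be the Fourier multiplier $s(\nu/N)$. Let $\xi^\natural$ be the $\mathbb Z^3$-periodic noise that agrees with $\xi$ on $(-\frac12,\frac12)^3$. The kernel of $S_N$ decays rapidly, so every moment of $\|gS_N(\xi-\xi^\natural)\|_\infty$ is $O(N^{-r})$ for all $r$. On the torus define
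\begin{gather*}
X_N=\Delta^{-1}S_N\xi^\natural,\qquad c_N=\E|\nabla X_N|^2=\sum_{n\in2\pi\mathbb Z^3\setminus0}\frac{s(n/N)^2}{|n|^2},\\
Y_N=(1-\Delta)^{-1}(|\nabla X_N|^2-c_N),\qquad Z_N=2(1-\Delta)^{-1}(\nabla X_N\cdot\nabla Y_N),
\end{gather*}
where $\Delta^{-1}$ annihilates constants. Let $C^\alpha$ denote the H\"older--Besov spaces, and let $uv=\Pi_uv+\Pi_vu+u\circ v$ be Bony's decomposition into paraproducts and the resonant product.

\begin{lem}[{\cite[Section 2.2.1]{GUZ}, \cite{CC}}]\label{lem:trees}
There are constants $c_N'$ such that, for every $\alpha\in(\frac13,\frac12)$,
\[
\big(X_N,\ Y_N,\ Z_N,\ |\nabla Y_N|^2-c_N',\ \nabla X_N\circ\nabla Z_N\big)
\]
converges in probability in $C^\alpha\times C^{2\alpha}\times C^{1+\alpha}\times C^{4\alpha-2}\times C^{2\alpha-1}$.
\end{lem}

We call the first two limits $X$ and $Y$. Besides the usual bounds for products and paraproducts, we use two facts from \cite[Section 2]{GIP}, valid for $\alpha\in(\frac13,\frac12)$.
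\begin{itemize}
\item[(P1)] For smooth $F$, the map $u\mapsto F(u)-\Pi_{F'(u)}u$ is continuous from $C^\alpha$ to $C^{2\alpha}$.
\item[(P2)] The map $(u,v,v')\mapsto(\Pi_uv)\circ v'-u\,(v\circ v')$ is bounded from $C^\alpha\times C^{\alpha-1}\times C^\alpha$ to $C^{3\alpha-1}$.
\end{itemize}
Finally, let $U\in C^{\alpha-1}$ and $N\ge1$. Taking $c=S_NU$ and $\bb=\nabla\Delta^{-1}(1-S_N)U$ gives
\begin{equation}\label{eq:split}
U=\dv\bb+c,\qquad \|\bb\|_\infty+N^{-1}\|c\|_\infty\lesssim N^{-\alpha}\|U\|_{C^{\alpha-1}}.
\end{equation}

\subsection{The well-posedness of the \textbf{DP}}

\begin{thm}\label{thm:H}
The operators
\[
H_N=-\Delta+V+gS_N\xi+c_Ng^2+c_N'g^4
\]
converge in the norm resolvent sense, in probability, to a self-adjoint operator $H$ that is bounded below. Put $W=gX+g^2Y$. The form of $H$ has domain $e^WH^1(\R^3)$ and is given by
\begin{equation}\label{eq:form}
e^Wv\longmapsto\int e^{2W}|\nabla v|^2+\langle U,|v|^2\rangle,
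\end{equation}
where $U$ is real, compactly supported in $D$, and belongs to $C^{\alpha-1}$ for every $\alpha<\frac12$.
\end{thm}

\begin{proof}
Let $W_N=gX_N+g^2Y_N$ and let $v_N$ be the potential of $H_N$. The form of $H_N$ is \eqref{eq:form} with $W_N$ and $U_N=e^{2W_N}(v_N-\Delta W_N-|\nabla W_N|^2)$. Put $\mathbf v_N=X_N\nabla g+Y_N\nabla g^2$. Expanding and using the equations for $X_N,Y_N,Z_N$, we find
\[
v_N-\Delta W_N-|\nabla W_N|^2=g^3\Delta Z_N-2(\nabla g+g\mathbf v_N)\cdot\nabla X_N+R_N.
\]
Here $R_N$ is the sum of $-g^4(|\nabla Y_N|^2-c_N')$, of $-2(\nabla g^2+g^2\mathbf v_N)\cdot\nabla Y_N$, and of terms converging in $L^\infty$. Hence $R_N$ and $e^{2W_N}R_N$ converge in $C^{-\epsilon}$ for every $\epsilon>0$.

The middle term contributes $\mathbf F(x,X_N,Y_N)\cdot\nabla X_N$ to $U_N$, with $\mathbf F$ smooth. If $\mathbf F_1$ is a primitive of $\mathbf F$ in its second argument, this equals
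\[
\dv[\mathbf F_1(x,X_N,Y_N)]-(\dv_x\mathbf F_1)(x,X_N,Y_N)-(\partial_Y\mathbf F_1)(x,X_N,Y_N)\cdot\nabla Y_N,
\]
which converges in $C^{\alpha-1}$.

For the first term, write $e^{2W_N}\Delta Z_N=\dv(e^{2W_N}\nabla Z_N)-\nabla e^{2W_N}\cdot\nabla Z_N$. Only the resonant part of the last product needs attention. The difference $\nabla W_N-\Pi_g\nabla X_N$ converges in $C^{2\alpha-1}$. By (P1), so does $\nabla e^{2W_N}-\Pi_{2e^{2W_N}}\nabla W_N$. Two applications of (P2) show that $\nabla W_N\circ\nabla Z_N$, and then $\nabla e^{2W_N}\circ\nabla Z_N$, converge in $C^{2\alpha-1}$.

Thus $U_N\to U$ in $C^{\alpha-1}$. By \eqref{eq:split}, $U$ is an infinitesimally bounded form on $H^1$, so \eqref{eq:form} is closed and bounded below. The operators $-\nabla\cdot e^{2W_N}\nabla+U_N-ie^{2W_N}$ converge in $\mathcal L(H^1,H^{-1})$ to an invertible limit. Multiplying their inverses on both sides by $e^{W_N}$ gives $(H_N-i)^{-1}\to(H-i)^{-1}$.
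\end{proof}

The operator $H$ equals $-\Delta$ outside a compact subset of $D$. Moreover $1_D(H+i)^{-1}$ is compact, because the form domain is $e^WH^1$. So $H$ is a black box Hamiltonian, and $\cR(z)=(H-z^2)^{-1}$ continues meromorphically from $\im z>0$ to $\mathbb C$ as a map $L^2_{\rm comp}\to L^2_{\rm loc}$ \cite[Theorem 4.4]{DZ}.

Fix a real $\chi\in C_c^\infty$ equal to $1$ near $\overline D$, and set
\[
e_{\theta,z}(y)=e^{-iz\theta\cdot y},\qquad\phi_{\theta,z}=[\Delta,\chi]e_{\theta,z},\qquad\psi(\cdot,\theta,z)=-1_D\cR(z)\phi_{\theta,z}.
\]
If $F\in L^2(D)$ and $u=\cR(z)F$, then $(-\Delta-z^2)(1-\chi)u=[\Delta,\chi]u$. The far-field pattern of $u$ is therefore $\frac1{4\pi}\langle e_{\theta,z},[\Delta,\chi]u\rangle=\frac1{4\pi}\langle F,\psi\rangle$. Accordingly, the far-field pattern of \eqref{eq:1} is
\begin{equation}\label{eq:ff}
u^\infty(\theta,z)=\frac1{4\pi}\langle f+\sigma\dot B,\psi(\cdot,\theta,z)\rangle,
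\end{equation}
which is a Wiener integral conditionally on $\xi$.

On bounded sets of complex $(\theta,z)$, a polynomial in $z$ removes the poles of $\psi$. Expanding $\dot B$ in an orthonormal basis then gives a Gaussian series that converges almost surely in the Bergman space. Hence \eqref{eq:ff} has a version that is analytic in $\theta$ and meromorphic in $z$. We always use this version.

\begin{lem}\label{lem:Psi}
Let $\Phi(z)$ and $\Psi(z)$ be the operators $L^2(\Sp)\to L^2(\R^3)$ with kernels $\phi_{\theta,z}(y)$ and $\psi(y,\theta,z)$. For $z=\pm k+\zeta$, with $\zeta$ in a compact subset of $\{\im\zeta>0\}$ and $k$ large, we have the deterministic bounds
\[
\|\phi_{\theta,z}\|\lesssim k,\qquad\|\Phi\|\lesssim1,\qquad\|\Psi\|\lesssim k^{-1},\qquad\|\Psi\|_\HS\lesssim1.
\]
\end{lem}

\begin{proof}
The first bound is clear. By the trace theorem for the Fourier transform, the Herglotz operator with kernel $e^{\mp ik\theta\cdot y}$ has norm $O(k^{-1})$ from $L^2(\Sp)$ to $L^2$ of a fixed ball. Expanding $e^{-i\zeta\theta\cdot y}$ in powers gives the same bound for the kernel $e_{\theta,z}$, and hence $\|\Phi\|\lesssim1$. The other two bounds follow from $\|\cR(z)\|\le|\im z^2|^{-1}$.
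\end{proof}

\section{Reduction to a smooth Gaussian potential}\label{sec:red}

From now on $k$ is a large integer. Put
\[
\Lambda=k^{1/20},\qquad L=\Lambda k,\qquad q=gS_L\xi,\qquad\tilde H=-\Delta+q+c_Lg^2.
\]
We write $G=(\tilde H-z^2)^{-1}$ and $G_0=(-\Delta-z^2)^{-1}$, and we define $\tilde\psi,\tilde\Psi$ with $G$ in place of $\cR$. The spectral parameter satisfies
\begin{equation}\label{eq:z}
\big||\re z|-k\big|\le1,\qquad1\le\eta:=\im z\le k^{3/4}.
\end{equation}

We write $\mathcal A\prec\mathcal B$ if $\mathbb P(\mathcal A>k^\epsilon\mathcal B)=O(k^{-r})$ for all $\epsilon,r>0$, uniformly in any deterministic parameters. We write $\mathcal A\lessapprox\mathcal B$ if, for each $\epsilon>0$, almost surely $\mathcal A\le k^\epsilon\mathcal B$ for all large $k$. The first relation implies the second by the Borel--Cantelli lemma.

\subsection{Several technical lemmas}

\begin{lem}\label{lem:size}
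For $N\in\{k,L\}$ we have
\[
\|X_N\|_\infty+N^{1/2}\|X-X_N\|_\infty+N^{-1/2}\|\nabla X_N\|_\infty\prec1.
\]
Moreover $\|q\|_\infty\prec L^{3/2}$, $\|Y_L\|_\infty+\|\nabla Y_L\|_\infty\prec1$, and $k\|Y-S_kY\|_\infty+\|\nabla S_kY\|_\infty\lessapprox1$.
\end{lem}

\begin{proof}
The bounds for $X_N=S_NX$ and for $q$ hold because $\|X\|_{C^\alpha}$ has all moments for $\alpha<\frac12$. The last bound follows from $Y\in C^{2\alpha}$. By Wick's formula,
\[
\E|Y_L(x)|^2+\E|\nabla Y_L(x)|^2\lesssim\sum_{|n|\le4L}\frac1{1+|n|^2}\sum_{m\ne0,n}\frac1{|m|^2|n-m|^2}\lesssim\log L.
\]
Gaussian hypercontractivity and Bernstein's inequality turn this into the bound for $Y_L$.
\end{proof}

Let $A_\eta$ be the Fourier multiplier $||\nu|^2-k^2|+k\eta$, let $A=A_1$, and let $P$ be the projection onto frequencies $|\nu|\le2k$. For $\mathcal T:H^1\to H^{-1}$ put
\[
[\mathcal T]_\eta=\|A_\eta^{-1/2}\mathcal TA_\eta^{-1/2}\|.
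\]
Functions and distributions are identified with multiplication operators. For bounded $m$, let $B_m=-\nabla\cdot m\nabla-z^2m$.

Let $(\mathsf e_j)$ be a real orthonormal basis of $L^2$. Then $q=\sum\xi_jq_j$, where $q_j=gS_L\mathsf e_j$ and the $\xi_j$ are independent standard Gaussians. Put
\begin{equation}\label{eq:S}
\cS(\mathcal T)=\sum_jq_j\mathcal Tq_j,\qquad\text{so that}\qquad\cS(\mathcal T)(x,y)=g(x)g(y)\Gamma_L(x-y)\mathcal T(x,y).
\end{equation}
Here $\Gamma_L=L^3\Gamma_1(L\,\cdot)$ is the kernel of $S_L^2$, an even Schwartz function of integral one.

\begin{lem}\label{lem:forms}
The following estimates hold under \eqref{eq:z}.
\begin{itemize}
\item[(a)] $[c]_\eta\lesssim(k\eta)^{-1}\|c\|_\infty$ and $[\dv\bb]_\eta\lesssim\eta^{-1}\|\bb\|_\infty$. Also $[\dv\bb-P(\dv\bb)P]_\eta\lesssim(k\eta)^{-1/2}\|\bb\|_\infty$.
\item[(b)] $[B_m-\frac12P(\Delta m)P]_\eta\lesssim(k/\eta)^{1/2}\|m\|_\infty$. Also $P(\Delta m)P=P(\dv\bb)P$, where $\bb=\nabla S_{4k}m$ satisfies $\|\bb\|_r\lesssim k\|m\|_r$.
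\item[(c)] $\|A^{-1/2}P(\dv\bb)PA^{-1/2}\|_\HS\lesssim k^{1/2}\log k\,\|\bb\|$.
\item[(d)] $[PqP]_\eta\prec\eta^{-1/2}$.
\item[(e)] $\|u\|_4\lesssim k^{-1/4}\log k\,\|A^{1/2}u\|$.
\end{itemize}
\end{lem}

\begin{proof}
If $\|A_\eta^{1/2}u\|\le1$, then
\begin{gather*}
\|u\|\lesssim(k\eta)^{-1/2},\qquad\|\nabla u\|\lesssim(k/\eta)^{1/2},\qquad\|(\Delta+z^2)Pu\|\lesssim k,\\
\|\nabla(1-P)u\|+k\|(1-P)u\|\lesssim1.
\end{gather*}
This gives (a), and it bounds the blocks of $B_m$ that contain $1-P$. For $u=Pu$ and $v=Pv$, use
\[
2\langle B_mu,v\rangle=\langle\Delta m,uv\rangle-\langle m,\,v(\Delta+z^2)u+u(\Delta+z^2)v\rangle
\]
and note that $uv$ has frequencies at most $4k$. This proves (b).

In bipolar coordinates,
\[
\int_{|\nu'|,|\nu'+\nu|\le2k}\frac{d\nu'}{A(\nu')A(\nu'+\nu)}\le\frac{2\pi}{|\nu|}\Big(\int_0^{2k}\frac{r\,dr}{|r^2-k^2|+k}\Big)^2\lesssim\frac{\log^2k}{|\nu|}.
\]
Integrating against $|\nu|^2|\hat\bb(\nu)|^2$ over $|\nu|\le4k$ gives (c).

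For (d), let $\Xi_j=A_\eta^{-1/2}Pq_jPA_\eta^{-1/2}$. Since $\int_{|\nu|\le2k}A_\eta^{-1}\,d\nu\lesssim k\log k$, we have $0\le\cS(PA_\eta^{-1})\le Cg^2k\log k$. So $\sum\Xi_j^2$ has norm $O(\eta^{-1}\log k)$ and trace $O(k^2\log^2k)$. The noncommutative Khintchine inequality \cite{LP} states that
\[
\E\tr\Big(\sum\xi_j\Xi_j\Big)^{2n}\le C_n\tr\Big(\sum\Xi_j^2\Big)^n.
\]
Taking $n$ large proves (d).

By the Stein--Tomas theorem \cite{So}, the projection onto $n\le|\nu|\le n+1$ has norm $O((1+n)^{1/4})$ from $L^2$ to $L^4$. Sum over $n\le2k$ by the Cauchy--Schwarz inequality, and use $\|(1-P)u\|_4\lesssim k^{-1/4}\|\nabla(1-P)u\|$. This gives (e).
\end{proof}

\subsection{Comparison of the two operators}
We remove from $W$ its part below frequency $k$. Put
\[
W_0=gX_k+g^2S_kY,\qquad W_1=W-W_0,\qquad\gamma=e^{2W_1}.
\]
Substituting $v=e^{-W_0}u$ in \eqref{eq:form} gives $\cR(z)=e^{W_1}T^{-1}e^{W_1}$, where
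\begin{equation}\label{eq:T}
T=T(z)=B_\gamma+\dv(\gamma\nabla W_0)+\gamma|\nabla W_0|^2+e^{-2W_0}U.
\end{equation}
For $\tilde H$ we use $\tilde W=gX_L$, $\tilde W_0=gX_k$, $\tilde W_1=\tilde W-\tilde W_0$ and $\tilde\gamma=e^{2\tilde W_1}$. In the same way $G=e^{\tilde W_1}\tilde T^{-1}e^{\tilde W_1}$, where
\begin{align*}
\tilde T&=T_*+\tilde\gamma\big(q+c_Lg^2-\Delta\tilde W-|\nabla\tilde W|^2\big),\\
T_*&=B_{\tilde\gamma}+\dv(\tilde\gamma\nabla\tilde W_0)+\tilde\gamma|\nabla\tilde W_0|^2.
\end{align*}

\begin{lem}\label{lem:dec}
We have $[T_*+\Delta+z^2]_\eta\prec\eta^{-1/2}$. Moreover,
\[
\tilde T=T_*+P(\dv\bb)P+\mathcal N,\qquad\|\bb\|+\|\bb\|_\infty\prec1,\qquad[\mathcal N]_\eta\prec\Lambda^{-1/2}.
\]
The operator $T$ has a decomposition of the same form, with $\lessapprox$ in place of $\prec$.
\end{lem}

\begin{proof}
We use Lemmas \ref{lem:size} and \ref{lem:forms} throughout. We have $\|\tilde\gamma-1\|_\infty\prec k^{-1/2}$, $\|\tilde\gamma-1-2\tilde W_1\|_\infty\prec k^{-1}$ and $\|\nabla\tilde W_0\|_\infty\prec k^{1/2}$. Hence, modulo operators with $[\,\cdot\,]_\eta\prec\eta^{-1/2}$,
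\[
B_{\tilde\gamma-1}\equiv P(\Delta\tilde W_1)P,\qquad\dv(\tilde\gamma\nabla\tilde W_0)\equiv P(\Delta\tilde W_0)P,\qquad\tilde\gamma|\nabla\tilde W_0|^2\equiv0.
\]
Since $\|\Delta\tilde W-q\|_\infty\prec L^{1/2}$, the first claim follows from Lemma \ref{lem:forms}(d).

Next, $q+c_Lg^2-\Delta\tilde W-|\nabla\tilde W|^2$ differs from $g^2\Delta Y_L$ by a function of size $\prec L^{1/2}$. As $\|\nabla\tilde\gamma\|_\infty\prec L^{1/2}$, we get
\[
\tilde T-T_*=\dv(\tilde\gamma g^2\nabla Y_L)+c,\qquad\|c\|_\infty\prec L^{1/2}.
\]
Lemma \ref{lem:forms}(a) gives the decomposition of $\tilde T$.

For $T-T_*$ we treat the four terms of \eqref{eq:T} in turn. First,
\[
\gamma-\tilde\gamma=2g(X-X_L)+m,\qquad\|m\|_\infty\lessapprox k^{-1},\qquad\|\gamma-\tilde\gamma\|_\infty\lessapprox L^{-1/2},
\]
with $m$ supported in $D$. The function $X-X_L$ has no frequencies below $L$. So $\|S_{4k}(g(X-X_L))\|_{C^2}\prec k^{-r}$ for every $r$. By Lemma \ref{lem:forms}(b), $B_{\gamma-\tilde\gamma}$ has the required form, with $\bb=\frac12\nabla S_{4k}m$.

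The second and third terms are covered by Lemma \ref{lem:forms}(a), because
\[
\|\gamma\nabla W_0-\tilde\gamma\nabla\tilde W_0\|_\infty\lessapprox1,\qquad\big\|\gamma|\nabla W_0|^2-\tilde\gamma|\nabla\tilde W_0|^2\big\|_\infty\lessapprox k^{1/2},
\]
and these functions are supported in $D$. Finally, \eqref{eq:split} with $N=k$ gives
\[
e^{-2W_0}U=\dv(e^{-2W_0}\bb)+e^{-2W_0}(2\nabla W_0\cdot\bb+c),
\]
and so $[e^{-2W_0}U]_\eta\lessapprox k^{-1/2}$.
\end{proof}

\begin{lem}\label{lem:sand}
We have $\|A^{1/2}\tilde T^{-1}A^{1/2}\|\prec1$ and $\|A^{1/2}T^{-1}A^{1/2}\|\lessapprox1$.
\end{lem}

\begin{proof}
The two proofs are the same, so we treat $T$. Fix a small $\epsilon>0$. If $\eta\ge k^\epsilon$, Lemma \ref{lem:dec} bounds $[T+\Delta+z^2]_\eta$ by a negative power of $k$. Since $\|A_\eta^{1/2}G_0A_\eta^{1/2}\|\lesssim1$ and $A\le A_\eta$, a Neumann series gives $\|A^{1/2}T^{-1}A^{1/2}\|\lesssim1$.

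If $\eta<k^\epsilon$, let $z'=\re z+ik^\epsilon$, $T'=T(z')$ and $\kappa=z^2-z'^2=O(k^{1+\epsilon})$. Then $T=T'-\kappa\gamma$, and therefore
\[
T^{-1}=T'^{-1}+\kappa T'^{-1}\gamma T'^{-1}+\kappa^2T'^{-1}\gamma T^{-1}\gamma T'^{-1}.
\]
The first case gives $\|A^{1/2}T'^{-1}\|\lesssim k^{-1/2}$, and the self-adjointness of $H$ gives $\|T^{-1}\|\lesssim k^{-1}$. The resulting bound is $O(k^{2\epsilon})$.
\end{proof}

\begin{lem}\label{lem:comp}
Let $z=\pm k+\zeta$, where $\zeta$ is fixed, $|\re\zeta|\le1$ and $\im\zeta\ge1$. Then $\|\Psi(z)-\tilde\Psi(z)\|_\HS\lessapprox\Lambda^{-1/2}$.
\end{lem}

\begin{proof}
The functions $W_1$ and $\tilde W_1$ vanish on the support of $\phi_{\theta,z}$. Hence
\[
\tilde\Psi-\Psi=1_D(e^{W_1}-e^{\tilde W_1})T^{-1}\Phi+1_De^{\tilde W_1}T^{-1}(\tilde T-T)\tilde T^{-1}\Phi.
\]
The first term has Hilbert--Schmidt norm $\lessapprox k^{-1/2}$. In the second, write $\tilde T-T=P(\dv\bb)P+\mathcal N$ by Lemma \ref{lem:dec}. Lemmas \ref{lem:Psi} and \ref{lem:sand} give
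\[
\|T^{-1}A^{1/2}\|\lessapprox k^{-1/2},\qquad\|A^{1/2}\tilde T^{-1}\Phi\|\lessapprox k^{-1/2},\qquad\|A^{1/2}\tilde T^{-1}\Phi\|_\HS\lessapprox k^{1/2}.
\]
So $\mathcal N$ contributes $\lessapprox\Lambda^{-1/2}$. By Lemma \ref{lem:forms}(c), $P(\dv\bb)P$ contributes $\lessapprox k^{-1/2}$.
\end{proof}

\section{Some asymptotic estimates}\label{sec:asy}

This section concerns $\tilde H$ only. Put $v=q+c_Lg^2$, so that
\[
G=G_0-GvG_0=G_0-G_0vG_0+G_0vGvG_0.
\]
These identities define $G\delta_x\in L^2$ and the continuous kernel $(G-G_0)(x,y)$. They also bound every random quantity below by a fixed power of $k+\|q\|_\infty$. Consequently a bound in the sense of $\prec$ is equivalent to the same bound for all moments, up to factors $k^\epsilon$. The points $x,y$ range over $D$ unless they are variables of integration.

\subsection{The coherent wave}
Define
\[
M=(-\Delta-z^2-iza)^{-1},\qquad\cE=\cS(G_0)-c_Lg^2-iza.
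\]
Since $\im(z^2+iza)=(2\eta+a)\re z$, we have
\begin{equation}\label{eq:M}
\|M\|\lesssim(k\eta)^{-1},\qquad\|(k^2-\Delta)M\|\lesssim k.
\end{equation}
With $\int_{[y,x]}$ denoting the integral over a segment, put
\[
m_y(x)=\frac{e^{iz|x-y|}}{4\pi|x-y|}\,e^{-\frac12\int_{[y,x]}a},\qquad\beta_\theta(x)=e^{-\frac12\int_0^\infty a(x+t\theta)\,dt}.
\]

\begin{lem}\label{lem:M}
Under \eqref{eq:z},
\begin{gather}
\|M\delta_y-m_y\|\lesssim k^{-1},\qquad\|M\delta_y\|\lesssim\eta^{-1/2},\qquad|(M-G_0)(x,y)|\lesssim1,\label{eq:M1}\\
\|\cE M\|+\|M\cE\|\lesssim\Lambda^{-1},\qquad\|\cE M\delta_y\|\lesssim k/\Lambda.\label{eq:M2}
\end{gather}
For bounded $\eta$ we also have $\|1_D(M\phi_{\theta,z}+e_{\theta,z}\beta_\theta)\|\lesssim k^{-1}$.
\end{lem}

\begin{proof}
Write $m_y=\beta\,G_0\delta_y$ and use polar coordinates centered at $y$. Since $\partial_r\beta=-a\beta/2$,
\[
(-\Delta-z^2-iza)m_y=\delta_y-r_y,\qquad r_y=(\partial_r^2\beta+r^{-2}\Delta_{\Sp}\beta)\,G_0\delta_y.
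\]
The factor in parentheses is bounded, and $\|G_0\delta_y\|^2=(8\pi\eta)^{-1}$. Now \eqref{eq:M1} follows from $M\delta_y=m_y+Mr_y$, from $|\beta-1|\lesssim r$, and from $|Mr_y(x)|\le\|M\delta_x\|\|r_y\|$.

By \eqref{eq:S}, $\cE=g\mathsf Kg$, where $\mathsf K$ is the Fourier multiplier
\[
\int\Gamma_L(x)\cos(\nu\cdot x)\frac{e^{iz|x|}}{4\pi|x|}\,dx-c_L-\frac{iz}{4\pi}.
\]
The number $c_L$ is a Riemann sum for $(2\pi)^{-3}\int s(\nu/L)^2|\nu|^{-2}d\nu=\int\Gamma_L/(4\pi|x|)\,dx$, with error $O(\log L)$. Also
\[
|\cos(\nu\cdot x)e^{iz|x|}-1-iz|x||\lesssim(|\nu|^2+k^2)|x|^2.
\]
Hence the multiplier is $O(\min\{(|\nu|^2+k^2)/L,\,L\})$. It follows that $\|\cE\|\lesssim L$ and $\|\cE u\|\lesssim L^{-1}\|(k^2-\Delta)u\|$. With \eqref{eq:M} and symmetry, this gives the first part of \eqref{eq:M2}.

Let $h_y$ be the part of $G_0\delta_y$ with frequencies above $L$. Then
\[
\|h_y\|\lesssim L^{-1/2},\qquad\|(k^2-\Delta)(G_0\delta_y-h_y)\|\lesssim k^2.
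\]
The second part of \eqref{eq:M2} follows from $M\delta_y=G_0\delta_y+izM(aG_0\delta_y)$.

Finally, put $e=e_{\theta,z}$. We have $-M\phi_{\theta,z}=\chi e+M(izae)$. The function $e(\beta_\theta-1)$ lies in $H^2$, since $e$ decays exponentially on its support. From $\theta\cdot\nabla\beta_\theta=a\beta_\theta/2$ we get $M(izae)=e(\beta_\theta-1)+M(e\Delta\beta_\theta)$. The last term is $O(k^{-1})$ in $L^2$.
\end{proof}

\subsection{Concentration of the resolvent}
Let
\[
\|u\|_\sharp=\inf\{\|u'\|_4+L^{3/4}\|u''\|:u=u'+u''\}.
\]
By H\"older's and Young's inequalities,
\begin{equation}\label{eq:grad}
\Big(\sum_j|\langle q_j,u_1u_2\rangle|^2\Big)^{1/2}=\|S_L(gu_1u_2)\|\lesssim\|u_1\|_\sharp\|u_2\|_\sharp.
\end{equation}
We combine this with $\partial_{\xi_j}G=-Gq_jG$ and with the Gaussian Poincar\'e inequality $\E|\mathcal F-\E\mathcal F|^r\le C_r\E|\nabla\mathcal F|^r$; see \cite{Pi}.

\begin{lem}\label{lem:conc}
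We have $\|G\|_{L^2\to L^4}\prec\Lambda k^{-3/4}$ and $\|G\delta_x\|_\sharp\prec\Lambda^2k^{1/4}$. Moreover,
\begin{equation}\label{eq:conc}
\sup_{x,y}|(G-\E G)(x,y)|\prec\Lambda^4k^{1/2},\qquad\sup_{x,y}|\langle(G-\E G)\delta_x,bM'\delta_y\rangle|\prec\Lambda^3k^{-1/2}.
\end{equation}
Here $b$ is deterministic with $\|b\|_\infty\le1$, and $M'=M(z')$ with $z'$ as in \eqref{eq:z}.
\end{lem}

\begin{proof}
The function $n=e^{\tilde W_1}-1$ satisfies $\|n\|_\infty\prec k^{-1/2}$ and $\|\nabla n\|_\infty\prec L^{1/2}$. Hence
\[
\|A^{1/2}nu\|\lesssim\|\nabla(nu)\|+k\|nu\|\prec\Lambda^{1/2}\|A^{1/2}u\|.
\]
Lemma \ref{lem:sand} then gives $\|A^{1/2}GA^{1/2}\|\prec\Lambda$, and Lemma \ref{lem:forms}(e) gives the first bound.

Let $\delta_x^L$ be the part of $\delta_x$ with frequencies at most $L$. Then $G\delta_x=h_x+G(\delta_x^L-vh_x)$. We have $\|h_x\|\lesssim L^{-1/2}$ and $\|A^{-1/2}(\delta_x^L-vh_x)\|\prec\Lambda k^{1/2}$. The second bound follows.

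For fixed $x,y$, the estimates \eqref{eq:conc} now follow from \eqref{eq:grad} and the Poincar\'e inequality. By Plancherel's theorem,
\begin{equation}\label{eq:hol}
\|G_0\delta_x-G_0\delta_y\|\lesssim k|x-y|+|x-y|^{1/2}.
\end{equation}
So both expressions in \eqref{eq:conc} are H\"older continuous in $(x,y)$, with constants polynomial in $k+\|q\|_\infty$. A union bound over a net of polynomial size gives the suprema.
\end{proof}

\begin{lem}\label{lem:law}
There is a constant $\eta_0\ge1+\|a\|_\infty$ such that, under \eqref{eq:z} and for $\eta\ge\eta_0$,
\begin{gather}
\|\cS(G-G_0)\|\prec k/\Lambda,\qquad\|\E G-M\|\prec(k\Lambda)^{-1},\label{eq:law1}\\
\sup_{x,y}|\langle(G-M)\delta_x,bM'\delta_y\rangle|\prec\Lambda^{-1},\label{eq:law2}
\end{gather}
with $b$ and $M'$ as in Lemma \ref{lem:conc}.
\end{lem}

\begin{proof}
The resolvent identity reads
\begin{equation}\label{eq:res}
G=M-M\big(q+\cS(G_0)-\cE\big)G.
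\end{equation}
Gaussian integration by parts gives $\E[qG]=-\E[\cS(G)G]$. Therefore
\begin{equation}\label{eq:sce}
\E G-M=\E[M\Theta G],\qquad\Theta:=\cS(G-G_0)+\cE.
\end{equation}
Fix $\re z$ and consider the continuous function
\[
\varrho(\eta)=k^{-1}\sup_{x,y}|\E(G-G_0)(x,y)|.
\]
By Schur's test, $\|\cS(G-G_0)\|\lesssim\sup_{x,y}|(G-G_0)(x,y)|$. By \eqref{eq:conc}, every $L^r(\mathbb P)$ norm of this quantity is $\lesssim k\varrho+k/\Lambda$.

Suppose that $\varrho\le1$. The identity $\|G\delta_y\|^2=\im G(y,y)/\im z^2$ and the value $\im G_0(y,y)=\re z/4\pi$ give $\E\|G\delta_y\|^2\lesssim\eta^{-1}$. By \eqref{eq:sce},
\[
|(\E G-M)(x,y)|\le\E\Big[\big(\|M\delta_x\|\|\cS(G-G_0)\|+\|\cE M\delta_x\|\big)\|G\delta_y\|\Big].
\]
Using Lemma \ref{lem:M}, we obtain
\[
\varrho\le C\Lambda^{-1}+C\eta^{-1}\varrho,
\]
with $C$ independent of $\eta$ and $k$. Take $\eta_0\ge2C$. Then, for $\eta\ge\eta_0$, the bound $\varrho\le1$ implies $\varrho\le2C/\Lambda<\frac12$.

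At $\eta=k^{3/4}$ we have $\|G\|\|v\|_\infty\prec1$. Hence
\[
|(G-G_0)(x,y)|\le\|G_0\delta_x\|\|v\|_\infty\|G\delta_y\|\prec L^{3/2}k^{-3/4},
\]
and $\varrho<1$ there. By continuity, $\varrho\le2C/\Lambda$ on all of $[\eta_0,k^{3/4}]$. This proves the first part of \eqref{eq:law1}, and \eqref{eq:sce} gives the second.

For deterministic $\varphi\in L^2$, \eqref{eq:sce} and \eqref{eq:M2} also give
\[
|\langle(\E G-M)\delta_x,\varphi\rangle|=|\E\langle M\delta_x,\Theta G\varphi\rangle|\prec\Lambda^{-1}\|\varphi\|.
\]
Together with \eqref{eq:conc}, this proves \eqref{eq:law2}.
\end{proof}

\subsection{Products of two waves}
Integrating \eqref{eq:rte} along characteristics gives
\begin{equation}\label{eq:Ip}
I_p(x,\theta)=\int_0^\infty e^{-pr-\int_0^ra(x-t\theta)\,dt}F_p(x-r\theta)\,dr.
\end{equation}
Hence $F_p=\sigma^2+\cK_pF_p$, where
\begin{equation}\label{eq:K}
\cK_pb(x)=a(x)\int\frac{e^{-p|x-y|-\int_{[x,y]}a}}{4\pi|x-y|^2}\,b(y)\,dy,\qquad\|\cK_p\|_{L^\infty\to L^\infty}\le\frac{\|a\|_\infty}{\re p}.
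\end{equation}

\begin{lem}\label{lem:two}
Fix $\zeta_1,\zeta_2$ with $|\re\zeta_l|\le1$ and $\im\zeta_l\ge\eta_0$. Let $z_1=k+\zeta_1$, $z_2=\pm k+\zeta_2$ and $p=-i(z_1+z_2)$. Uniformly in $\theta_1,\theta_2\in\Sp$,
\[
\Big|\int\sigma^2\,\tilde\psi(\cdot,\theta_1,z_1)\,\tilde\psi(\cdot,\theta_2,z_2)-\int F_p\,e_{\theta_1,z_1}\beta_{\theta_1}\,e_{\theta_2,z_2}\beta_{\theta_2}\Big|\prec\Lambda^{-1}.
\]
\end{lem}

\begin{proof}
The index $l=1,2$ refers to $(\theta_l,z_l)$. Put $u_l=-G_l\phi_l$, so that $u_l=\tilde\psi_l$ on $D$. Then $\|u_l\|\lesssim1$. Lemma \ref{lem:conc} gives $\|u_l\|_4\prec\Lambda k^{1/4}$, and the equation for $u_l$ gives $\|\nabla u_l\|\prec k$. Moreover,
\[
\partial_{\xi_j}\langle\sigma^2u_1,u_2\rangle=-\langle q_j,\,u_1G_1(\sigma^2u_2)+u_2G_2(\sigma^2u_1)\rangle.
\]
By \eqref{eq:grad} and the Poincar\'e inequality, $\langle\sigma^2u_1,u_2\rangle$ differs from its expectation by $\prec\Lambda^2k^{-1/2}$. It remains to compute the expectation.

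Let $b$ be deterministic and supported in $D$, with $\|b\|_\infty\lesssim1$. Insert \eqref{eq:res} for $u_1$ and integrate by parts in the term containing $q$. The derivative falls on $u_1$ or on $u_2$, and we obtain the exact identity
\begin{equation}\label{eq:bs}
\E\langle bu_1,u_2\rangle=-\langle bM_1\phi_1,\E u_2\rangle+\E\langle bM_1\Theta_1u_1,u_2\rangle+\E\langle\cS(G_2bM_1)u_1,u_2\rangle.
\end{equation}
All errors in the rest of the proof are $\prec\Lambda^{-1}$. By Lemmas \ref{lem:M} and \ref{lem:law}, the first term equals $\int b\,e_1\beta_1e_2\beta_2$ up to an error, and the second term is an error.

The operator in the third term has kernel
\[
g(x)g(y)\Gamma_L(x-y)\langle G_2\delta_x,bM_1\delta_y\rangle.
\]
By \eqref{eq:law2}, \eqref{eq:M1} and Schur's test, we may replace the last factor by $\langle m_{2,x},bm_{1,y}\rangle$. By \eqref{eq:hol},
\[
\|1_D(m_{2,x}-m_{2,y})\|\lesssim k|x-y|+|x-y|^{1/2},
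\]
and the integral of the right side against $|\Gamma_L(x-y)|$ is $O(\Lambda^{-1})$. So we may replace that factor by $\langle m_{2,y},bm_{1,y}\rangle$. Finally $\|(1-S_L^2)(gu_2)\|\prec k/L$, which allows us to replace $\Gamma_L$ by the Dirac mass. Since $g^2(y)\langle m_{2,y},bm_{1,y}\rangle=\cK_pb(y)$, identity \eqref{eq:bs} becomes
\[
\Big|\E\langle(b-\cK_pb)u_1,u_2\rangle-\int b\,e_1\beta_1e_2\beta_2\Big|\prec\Lambda^{-1}.
\]
Now take $b=F_p$. It is bounded uniformly in $k$, because $\re p\ge2\eta_0\ge2\|a\|_\infty$.
\end{proof}

\section{The recovery of the variance functions}\label{sec:rec}

\subsection{The high-frequency limits}

\begin{proof}[Proof of Theorem \ref{thm:kin}]
Let $z_1=k+\zeta_1$, $z_2=\pm k+\zeta_2$ and $\theta'=\mp O_k\theta$. The lower signs correspond to \eqref{eq:cov} and the upper signs to \eqref{eq:rel}. By \eqref{eq:ff}, the left side is $\langle F,\mathcal TF\rangle$, where $F=f+\sigma\dot B$ and $\mathcal T$ has kernel
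\[
\mathcal T(x,y)=\int_{\Sp}h(\theta)\,\psi(x,\theta,z_1)\,\psi(y,\theta',z_2)\,d\theta.
\]
By Lemma \ref{lem:Psi}, $\mathcal T$ has trace norm $O(1)$, Hilbert--Schmidt norm $O(k^{-1})$ and operator norm $O(k^{-2})$. Conditionally on $\xi$, the variance of $\langle F,\mathcal TF\rangle$ is therefore $O(k^{-2})$, which is summable in $k$. Its conditional expectation is
\begin{equation}\label{eq:mean}
\int_{\Sp}h(\theta)\int\sigma^2(y)\,\psi(y,\theta,z_1)\,\psi(y,\theta',z_2)\,dy\,d\theta+O(k^{-2}).
\end{equation}
So the left side differs from \eqref{eq:mean} by $o(1)$ almost surely.

First fix $\zeta_1,\zeta_2$ as in Lemma \ref{lem:two}. Lemma \ref{lem:comp} allows us to replace $\psi$ by $\tilde\psi$. Lemma \ref{lem:two}, Minkowski's inequality and the Borel--Cantelli lemma then show that \eqref{eq:mean} almost surely equals
\[
\int_{\Sp}h(\theta)\int F_p(y)\,e^{-i(z_1\theta+z_2\theta')\cdot y}\beta_\theta(y)\beta_{\theta'}(y)\,dy\,d\theta+o(1).
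\]
Note that $k(O_k\theta-\theta)\to w\times\theta$. With the lower signs, $p=-i(\zeta_1+\zeta_2)$, and the inner integrand tends to $F_p\,e^{p\theta\cdot y+i(w\times\theta)\cdot y}\beta_\theta^2$. This gives \eqref{eq:cov}. With the upper signs, $|p|\ge k$. An integration by parts in the radial variable of \eqref{eq:K} gives $\|\cK_p\sigma^2\|_\infty\lesssim k^{-1}$, so $F_p\to\sigma^2$ uniformly. Since $\sigma^2\beta_\theta\beta_{-\theta}=Q$, this gives \eqref{eq:rel}.

It remains to treat general $\zeta_1,\zeta_2$. Integrate $\|u^\infty(\cdot,\pm k+\zeta)\|^2_{L^2(\Sp)}$ over a compact disc in $\{\im\zeta>0\}$. By the same bounds as above, the integral has conditional expectation $O(1)$ and conditional variance $O(k^{-2})$. It is thus almost surely bounded for large $k$. By the mean value property, the left sides of \eqref{eq:cov} and \eqref{eq:rel} are almost surely locally bounded families of holomorphic functions of $(\zeta_1,\zeta_2)$. Almost surely they converge on a countable dense subset of a nonempty open set, and the right sides are holomorphic. Vitali's theorem completes the proof.
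\end{proof}

\subsection{Uniqueness for the transport problem}
For real $p\ge p_0:=1+\|a\|_\infty$, the function $F_p$ is smooth. To see this, substitute $y=x+y'$ in \eqref{eq:K}, take difference quotients in $F_p=\sigma^2+\cK_pF_p$, and use $\|\cK_p\|<1$. By \eqref{eq:Ip}, $I_p$ is smooth in $(x,\theta)$. All derivatives are locally bounded, locally uniformly in $p$.

The next lemma says that, away from the source, the early radiation is not isotropic.

\begin{lem}\label{lem:pos}
Let $\sigma\not\equiv0$, $x_0\in D$ and $n\in\Sp$. Suppose that $(x_0-y)\cdot n\ge d_0>0$ for all $y$ in the support of $\sigma$. Then, for all sufficiently large $p$,
\[
\rho_p(x_0)>I_p(x_0,\theta)\qquad\text{for every }\theta\perp n.
\]
\end{lem}

\begin{proof}
Put $\Upsilon_p(x)=\int e^{-p|x-y|}\sigma^2(y)\,dy>0$. Since $F_p\ge\sigma^2$, we have $\rho_p(x_0)\ge c\Upsilon_p(x_0)$. Here and below the constants do not depend on $p\ge p_0$.

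Let $\kappa(x)=e^{-p_0|x|}/(4\pi|x|^2)$, so that $\|\kappa\|_1=1/p_0$. The Neumann series for $F_p$ and the triangle inequality give
\[
\rho_p(x)\le\int e^{-(p-p_0)|x-y|}\sum_{j\ge1}\|a\|_\infty^{j-1}\kappa^{*j}(x-y)\,\sigma^2(y)\,dy.
\]
In the convolution $\kappa^{*j}(x)$, one of the $j$ steps has length at least $|x|/j$. Hence $\kappa^{*j}(x)\le j^3p_0^{1-j}|x|^{-2}$. It follows that $\rho_p(x)\le C\Upsilon_p(x)$ for $x\in D$ with $x\cdot n=x_0\cdot n$.

Let $\theta\perp n$ and let $y$ lie in the support of $\sigma$. The direction of $x_0-y$ stays away from $\theta$. Therefore $r+|x_0-r\theta-y|\ge|x_0-y|+cr$ for $r\ge0$. The line $x_0+\R\theta$ misses the support of $\sigma$, so \eqref{eq:Ip} gives
\[
I_p(x_0,\theta)\le C\int_0^\infty e^{-pr}\Upsilon_p(x_0-r\theta)\,dr\le\frac Cp\Upsilon_p(x_0).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:tr}]
Superscripts $1,2$ refer to the two pairs, and a superscript minus denotes a difference, as in $a^-=a^1-a^2$. Let $\cX\varphi(y,\theta)=\int_\R\varphi(y+t\theta)\,dt$ be the X-ray transform.

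The equality of the functions $Q$ shows that $\cO:=\{\sigma_1\ne0\}=\{\sigma_2\ne0\}$. It also shows that $\cX a^-(y,\theta)$ is independent of $\theta$ for $y\in\cO$. Any two points of $\cO$ lie on a common line, so
\begin{equation}\label{eq:X}
\cX a^-\ \text{is constant on }\cO\times\Sp.
\end{equation}
Let $\Sigma\subset D$ be the closure of $\cO\cup\{a^-\ne0\}\cup\bigcup_{p>0}\{F_p^-\ne0\}$. Let $K$ be its convex hull, which is compact.

\smallskip
\noindent{\bf Step 1}: every exposed point of $K$ lies in $\overline\cO$.

Suppose that $x_0\notin\overline\cO$ is the only point at which $x\cdot n$ attains its maximum on $K$. Then $x_0\in\Sigma$, and $(x_0-y)\cdot n\ge d_0>0$ on $\overline\cO$. For $0<t<d_0$ consider the cap
\[
K_t=K\cap\{x\cdot n>x_0\cdot n-t\}.
\]
Its diameter $d_t$ tends to zero with $t$. By Lemma \ref{lem:pos}, there is a compact interval of values $p$ on which the smooth weight $\varpi=\rho_p^2-I_p^2$, formed with the second pair, satisfies $\varpi(x_0,\theta)\ge c>0$ for all $\theta\perp n$. We restrict $p$ to this interval. All constants are uniform in $p$ and $t$.

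Put $\varphi=F_p^--a^-\rho_p^2$. This function is supported in $K$, and $\varphi=a^1\rho_p^-$ on $K_t$. Subtracting the two transport equations gives
\begin{equation}\label{eq:diff}
(p+\theta\cdot\nabla+a^1)I_p^-=\varphi+a^-\varpi.
\end{equation}
Along every line, $I_p^-(x+s\theta,\theta)$ vanishes for large $|s|$. For negative $s$ this follows from \eqref{eq:Ip}, and for positive $s$ from $J_p^-=0$.

Given $x\in K_t$ and $\theta\in\Sp$, we may therefore integrate \eqref{eq:diff} along either half-line from $x$. Choose one on which the height in the direction $n$ does not decrease. It meets $K$ only in $K_t$, so
\[
|I_p^-(x,\theta)|\lesssim\int_{-d_t}^{d_t}\big(1_{K_t}(|\varphi|+|a^-|)\big)(x+r\theta)\,dr.
\]
Averaging in $\theta$ and using Minkowski's inequality, we get
\begin{equation}\label{eq:cap1}
\|\varphi\|_{L^2(K_t)}\lesssim d_t\big(\|\varphi\|_{L^2(K_t)}+\|a^-\|_{L^2(K_t)}\big).
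\end{equation}

Next fix a plane orthogonal to $n$ that meets $K_t$. For a weight $\lambda(x,\theta)$, let $\cX_\lambda$ be the weighted X-ray transform over the oriented lines of this plane. Equation \eqref{eq:diff} has the integrating factor $\mu=\exp(p\,x\cdot\theta+\int_0^\infty a^1(x-r\theta)\,dr)$. Integration over whole lines gives
\begin{equation}\label{eq:ray}
\cX_{\mu\varpi}a^-=-\cX_\mu\varphi.
\end{equation}
For functions of a line, let $\|\cdot\|_*$ be the norm that is $L^2$ in the direction and $\dot H^{1/2}$ in the signed distance. By the Fourier slice theorem it can be normalized so that $\|\cX u\|_*=\|u\|$. Expand $\lambda=\sum_j\lambda_j(x)e^{ij\vartheta}$ in the angle $\vartheta$ of $\theta$. For $u$ supported in $K_t$ this gives
\[
\|\cX_\lambda u\|_*\le\sum_j\sup_{K_t}|\lambda_j|\,\|u\|.
\]
The frozen weight $\lambda^0(\theta)=(\mu\varpi)(x_0,\theta)$ is bounded below by a positive constant and independent of $x$. Hence, by \eqref{eq:ray}, in this plane
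\[
\|a^-\|\lesssim\|\cX_{\lambda^0}a^-\|_*\le\|\cX_{\lambda^0-\mu\varpi}a^-\|_*+\|\cX_\mu\varphi\|_*\lesssim d_t\|a^-\|+\|\varphi\|.
\]
Square, integrate over the planes, and combine with \eqref{eq:cap1}. For small $t$ we conclude that $a^-=\varphi=0$ on $K_t$. So $F_p^-=0$ on $K_t$ for an interval of $p$, and by analyticity for all $p>0$. Then $\Sigma$ does not meet the open half-space $\{x\cdot n>x_0\cdot n-t\}$. This contradicts $x_0\in\Sigma$.

\smallskip
\noindent{\bf Step 2}: $a^-=0$.

By Straszewicz's theorem \cite[Theorem 18.6]{Ro}, $K$ is the closed convex hull of its exposed points. Step 1 shows that $K$ is the convex hull of $\overline\cO$. Its support function $h_K$ is thus the maximum of the support functions of the finitely many components of $\cO$. Hence there are a component $\cO_1$ and a nonempty open set of directions $n$ for which the open interval $n\cdot\cO_1$ has right endpoint $s_*=h_K(n)$. Fix such an $n$.

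Let $u$ be a first partial derivative of $a^-$. It is real and supported in $K$, and $\cX u=0$ on $\cO\times\Sp$ by \eqref{eq:X}. Let $\mathsf R(t)$ be the integral of $u$ over the plane $\{x\cdot n=t\}$. For $\im s>0$ set
\[
\mathsf C(s)=\int\frac{u(x)\,dx}{(x\cdot n-s)^2}=\int_\R\frac{\mathsf R'(t)}{t-s}\,dt.
\]
This function extends smoothly to $\im s\ge0$, with $\im\mathsf C=\pi\mathsf R'$ on $\R$. In particular $\mathsf C$ is real on $[s_*,\infty)$.

For $y\in\cO$, polar coordinates give
\[
\mathsf C(y\cdot n+i\epsilon)=\int_0^\infty\int_{\Sp}\frac{u(y+r\theta)}{(\theta\cdot n-i\epsilon/r)^2}\,d\theta\,dr.
\]
Since $u$ is smooth, the inner integrals are uniformly bounded, and we may let $\epsilon\to0$. The distribution $\re(\theta\cdot n-i0)^{-2}$ is even in $\theta$. Therefore
\[
\re\mathsf C(y\cdot n)=\frac12\int_{\Sp}\re(\theta\cdot n-i0)^{-2}\,\cX u(y,\theta)\,d\theta=0.
\]
So $\mathsf C$ is purely imaginary on an interval ending at $s_*$, and it is real to the right of $s_*$. This has two consequences. First, $\mathsf C^2$ is real on both sides of $s_*$, so it extends holomorphically to a neighborhood of $s_*$ by reflection. Second, every derivative of $\mathsf C$ at $s_*$ is both real and imaginary, hence zero. It follows that $\mathsf C\equiv0$, and so $\mathsf R\equiv0$.

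This holds for an open set of $n$. The entire function $\hat u$ thus vanishes on an open cone, and $u=0$. Hence $a^1=a^2$, and \eqref{eq:Q} gives $\sigma_1^2=\sigma_2^2$.
\end{proof}

\subsection{Proof of the main result}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Fix countable dense sets of $h\in C(\Sp)$ and of $w\in\R^3$. To each quadruple attach the event on which Theorem \ref{thm:kin} holds for all these $h$ and $w$. It has probability one.

By analyticity, $\mathcal M(\omega)$ determines $u^\infty(\theta,z,\omega)$ for all $\theta$ and $z$. It therefore determines the right sides of \eqref{eq:cov} and \eqref{eq:rel}. By density and continuity, it determines the inner integrals there for every $\theta$ and $w$. The vector $w\times\theta$ ranges over $\theta^\perp$, and $\zeta_2-\zeta_1$ can be any real number. Fourier inversion thus gives $J_p$ for all $p>0$, and it gives $Q$. Theorem \ref{thm:tr} finishes the proof.
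\end{proof}

\section{Conclusions}\label{sec:con}

We have shown that one passive far-field pattern determines the variance functions of a white noise source and of the white noise potential that surrounds it. Multiple scattering turns the usual Fourier recovery formula into a transport problem. It also illuminates the whole medium, which is why a localized source is enough.

After Theorem \ref{thm:H}, the limit $Y$ and the distribution $U$ enter only through their regularity, their independence of $\dot B$ and the support of $U$. The results therefore also hold for the form \eqref{eq:form} with $Y=U=0$. Up to a unitary equivalence, this is the acoustic operator with unit sound speed and the rough random density $e^{-2gX}$.

The recovery uses complex wave numbers, and we have not proved a stability estimate. The assumption that $\{\sigma\ne0\}$ has finitely many components is used only in Step 2 of the proof of Theorem \ref{thm:tr}, and we do not know whether it can be removed.

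\end{document}
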